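\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\la{\lambda}
\def\ze{\zeta}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title[Spectral multiplicity and matrix-valued orthogonal polynomials]
{Spectral multiplicity and matrix-valued orthogonal polynomials
with convergent recurrence coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
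The self-adjoint operators that are realizable as a $(2N+1)$-term recurrence
operator with prescribed limits of the coefficients are determined, for every
$N$ and every choice of the limits. The conditions involve only the essential
spectrum and the spectral multiplicity. This gives all possible spectral types
and ranks for the weights of the associated $N\times N$-matrix-valued
orthogonal polynomials. The realization is constructed from scalar-valued
orthogonal polynomials on a planar tree.
\end{abstract}

\maketitle

\section{Introduction}

By Stone's theorem, a self-adjoint operator with simple spectrum is a Jacobi
matrix in a suitable orthonormal basis, so that its spectral measure is an
orthogonality measure for polynomials. For recurrences with $2N+1$ terms the
polynomials become $N\times N$-matrix-valued, see Dur\'an and Van Assche
\cite{DVA} and the surveys \cite{DPS}, \cite{Koe}. Groenevelt, Ismail and
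Koelink \cite[Thm.~2.1]{GIK} start from a self-adjoint operator $T$ and assume
both a $5$-term realization and a spectral decomposition of multiplicity at
most $2$. From these they obtain orthogonality relations for
$2\times2$-matrix-valued polynomials. The weight has rank one where the
spectrum is simple and rank two where it is double, and both cases occur in
the examples of \cite{GIK}, \cite{GK}. This raises the question which spectral
decompositions are compatible with which recurrences.

The spectral measures of band matrices have been described, without reference
to the asymptotics of the entries, in e.g.\ \cite{KPS}, \cite{AYT}. For
convergent entries, Weyl's theorem determines the essential spectrum. The
square summable perturbations of the free block Jacobi matrix are characterized
by Damanik, Killip and Simon \cite{DKS}, and their weights have full rank almost
everywhere on the essential spectrum. Mere convergence leaves much more freedom.
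In the scalar case Totik \cite{Tot}, see also \cite[\S 2.10]{Sim}, showed that a
measure with full support is equivalent to a measure with convergent recurrence
coefficients. For $N\geq2$ the multiplicity of the limit operator may vary along
the spectrum, and we know of no corresponding classification.

In this paper we give this classification. Theorem \ref{thm:gen} shows, for
every $N$, that each of the two assumptions of \cite[Thm.~2.1]{GIK} implies the
other. Its orthogonality relations are known, and the rest of it is elementary.
The main result is Theorem \ref{thm:main}. It gives necessary and sufficient
conditions for $T$ to have a $(2N+1)$-term realization whose coefficients tend
to given limits. The limits are arbitrary, so that the outer coefficient may
tend to zero. Nothing is assumed about the spectral type or the rate of
convergence, and there may be infinitely many eigenvalues inside and outside the
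essential spectrum. For $N=1$ and no spectrum outside the limiting interval we
recover Totik's result.

Necessity is proved in Section \ref{sec:main} by an index computation. In
Section \ref{sec:tree} we glue the unit circle to itself along the level sets
of the limiting symbol. This turns the symbol into a polynomial and the circle
into a tree, and the problem into one for scalar-valued polynomials on that tree.
The link between polynomials on a curve $\operatorname{Im}h=0$ and
matrix-valued polynomials is due to Marcell\'an and Sansigre \cite{MS}, and the
use of discrete Sobolev terms follows \cite{DVA}. The norm estimates adapt
Widom's method for arcs \cite{Wid}, see also \cite{Buc}. The idea of gradually
trading an absolutely continuous measure for the given one is Totik's.
Sufficiency is proved in Section \ref{sec:basis}, and Section \ref{sec:ex} works
out the case of five terms. For coefficients with periodic rather than constant
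limits we obtain only a necessary condition, see Remark \ref{rmk:periodic}.

\section{Matrix-valued orthogonal polynomials from $(2N+1)$-term operators}
\label{sec:main}

Fix $N\geq1$, and let $\cH$ be a separable infinite-dimensional Hilbert space.
Inner products are linear in the first variable, $\N=\{0,1,\dots\}$, and $\T$ is
the unit circle. We consider the following properties of an operator $T$ in $\cH$.
\begin{enumerate}[(a)]
\item $T$ is self-adjoint, possibly unbounded.
\item The domain of $T$ contains an orthonormal basis $\{f_n\}_{n\in\N}$ of
$\cH$ with
\begin{equation}\label{eq:band}
Tf_n=\sum_{j=-N}^N t_j(n)\,f_{n+j},\qquad t_N(n)>0 .
\end{equation}
Here $t_j(n)=0$ if $n+j<0$, and we put $t_j(n)=0$ for $|j|>N$.
\item There are a finite Borel measure $\rho$ on $\R$, a Borel function $d$ with
$1\leq d\leq N$ $\rho$-a.e., and a unitary map
$U\colon\cH\to\int^\oplus\C^{d(\la)}d\rho(\la)$ that turns $T$ into
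multiplication by $\la$.
\end{enumerate}
So (c) states that the spectral multiplicity $d$ is at most $N$. For $N=2$ these
are the assumptions of \cite[\S2]{GIK}, with $a_n=t_2(n)$, $b_n=t_1(n)$,
$c_n=t_0(n)$. Given (a) and (b), we define matrix-valued polynomials by
$P_{-1}=0$, $P_0=I$ and
\begin{equation}\label{eq:3trr}
\begin{gathered}
\la P_n(\la)=A_nP_{n+1}(\la)+B_nP_n(\la)+A_{n-1}^\ast P_{n-1}(\la),\\
A_n=\bigl(t_{N+j-i}(nN+i)\bigr)_{i,j=0}^{N-1},\qquad
B_n=\bigl(t_{j-i}(nN+i)\bigr)_{i,j=0}^{N-1}.
\end{gathered}
\end{equation}
The matrix $A_n$ is lower triangular with positive diagonal, hence invertible.

\begin{thm}\label{thm:gen}
Assume (a). Then (b) and (c) are equivalent, and the basis in (b) can be chosen
to span a core for $T$. For every basis as in (b),
\[
\int_\R P_n(\la)W(\la)P_m(\la)^\ast\,d\rho(\la)=\delta_{nm}I,\qquad
W(\la)=\bigl(\langle Uf_i(\la),Uf_j(\la)\rangle\bigr)_{i,j=0}^{N-1},
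\]
and $W(\la)$ has rank $d(\la)$ for $\rho$-a.e.\ $\la$.
\end{thm}

Next we prescribe the limits of the coefficients. Let $t_{-N},\dots,t_N\in\C$
satisfy $t_{-j}=\overline{t_j}$ and $t_N\geq0$, as such limits must. The symbol
\[
t(z)=\sum_{j=-N}^Nt_jz^j
\]
is real on $\T$. Its degree $k$ is the largest $j$ with $t_j\neq0$, and $k=0$ if
$t$ is constant. For $k\geq1$ and $\la\in\R$ put
\[
m(\la)=\tfrac12\,\#\{\text{zeros of $t-\la$ on $\T$, counted with multiplicity}\}.
\]
The $2k$ zeros of $t-\la$ in $\C\setminus\{0\}$ are symmetric under
$z\mapsto1/\bar z$. So $k-m(\la)$ of them lie inside $\T$, and as many lie
outside. For $k=0$ we put $m(t_0)=N$, and $m=0$ elsewhere.

\begin{thm}\label{thm:main}
Assume (a). There is a basis as in (b) with $\lim_{n\to\infty}t_j(n)=t_j$ for all
$j$ if and only if
\begin{enumerate}[\rm(i)]
\item $T$ is bounded and $\sigma_{\rm ess}(T)=t(\T)$;
\item the spectral multiplicity $d$ of $T$ is at most $N$;
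\item every $\la_0\in\R$ has a punctured neighbourhood on which
$d(\la)\leq m(\la_0)$ $\rho$-a.e.
\end{enumerate}
\end{thm}

By Theorem \ref{thm:gen}, this lists all pairs (measure class, rank function)
that occur for the weights of \eqref{eq:3trr} with the given limits. The
neighbourhood in (iii) is punctured, so any finite number of eigenvalues may have
multiplicity up to $N$. For $t(z)=\beta+\alpha(z^N+z^{-N})$ we have $m=N$ on
$t(\T)$, and then (iii) follows from (i) and (ii). This gives a converse to the
theorem of Blumenthal and Weyl.

\begin{cor}\label{cor:Blum}
A self-adjoint operator in $\cH$ has a realization \eqref{eq:band} with
convergent coefficients if and only if it is bounded, its multiplicity is at
most $N$, and its essential spectrum is an interval $[\beta-2\alpha,\beta+2\alpha]$,
$\alpha\geq0$. One can then achieve $A_n\to\alpha I$ and $B_n\to\beta I$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
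Assume (b), and let $U$ be a spectral representation with, a priori, arbitrary
multiplicity. Comparing \eqref{eq:band} with \eqref{eq:3trr} gives
\[
Uf_{nN+i}(\la)=\sum_{j=0}^{N-1}P_n(\la)_{ij}\,Uf_j(\la)\qquad\rho\text{-a.e.}
\]
Since $\{f_n\}$ is a basis, the vectors $Uf_n(\la)$ are total in the fibre for
a.e.\ $\la$. So the first $N$ of them span the fibre, which gives (c) and the
rank of $W$. As in \cite{GIK}, the $(i,l)$-entry of the integral equals
$\langle f_{nN+i},f_{mN+l}\rangle$.

Assume (c). We may replace $d\rho$ by $e^{-\la^2}d\rho$. Choose $c\in\R$ with
$\rho(\{c\})=0$ and put $h(\ze)=\ze^N+c$. For $\la\neq c$ enumerate the distinct
zeros $\ze_1(\la),\dots,\ze_N(\la)$ of $h-\la$ in a Borel way, and put
\begin{equation}\label{eq:lift}
\mu^\ast=\int\sum_{i\leq d(\la)}\delta_{\ze_i(\la)}\,d\rho(\la).
\end{equation}
Then $T$ is unitarily equivalent to multiplication by $h$ in $L^2(\mu^\ast)$.
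Let $f\in L^2(\mu^\ast)$ be orthogonal to all polynomials. For each $s$, the
image of $f\bar\ze^s\mu^\ast$ under $h$ is a measure on $\R$ with exponential
decay and vanishing moments, so it is zero. Thus
$\sum_{i\leq d(\la)}f(\ze_i(\la))\overline{\ze_i(\la)}{}^s=0$ a.e.\ for $s<N$,
and $f=0$ by Vandermonde's determinant. So the polynomials are dense. The same
argument for $(1+h^2)\mu^\ast$ shows that they form a core. The support of
$\mu^\ast$ is infinite, so there are orthonormal polynomials of every degree,
with positive leading coefficients. They satisfy \eqref{eq:band}, since $h$ is
monic of degree $N$ and real on the support.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
The matrix $J=(\langle Tf_n,f_l\rangle)_{l,n}$ is a compact perturbation of the
Toeplitz matrix with symbol $t$. A Toeplitz operator with continuous symbol is
Fredholm if and only if the symbol has no zeros on $\T$, and its index is then
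minus the winding number \cite[Ch.~1]{BG}. This gives (i), and (ii) follows from
Theorem \ref{thm:gen}. For $k=0$ these imply (iii), so let $k\geq1$.

Fix $\la_0\in\R$, and take $r>1$ such that the zeros of $t-\la_0$ inside $\T$
satisfy $|z|<1/r$. Let $J$ act on the space $\ell^2_r$ of sequences with
$\sum r^{-2n}|u_n|^2<\infty$. There it is unitarily equivalent to a compact
perturbation of the Toeplitz operator with symbol $t(z/r)$. The winding number
of $t(z/r)-\la_0$ is $(k-m(\la_0))-k$. So $J-\la$ is Fredholm of index
$m(\la_0)$ on $\ell^2_r$ for complex $\la$ near $\la_0$.

A sequence $v$ in the dual space $\ell^2_{1/r}\subset\ell^2$ that annihilates the
range of $J-\la$ satisfies $Jv=\bar\la v$. For non-real $\la$ this forces $v=0$,
and so $\dim\ker(J-\la)=m(\la_0)$. For a Fredholm operator $J-\la_0$, the
dimension of $\ker(J-\la)$ is constant on a punctured disc around $\la_0$
\cite[Thm.~IV.5.31]{Kat}. Hence it equals $m(\la_0)$ for the real points of
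this punctured disc as well.

Finally, $\sum_nr^{-2n}\|Uf_n(\la)\|^2$ is $\rho$-integrable, so it is finite
a.e. Therefore $y\mapsto(\langle y,Uf_n(\la)\rangle)_{n\in\N}$ maps $\C^{d(\la)}$
into $\ker(J-\la)\subset\ell^2_r$ for a.e.\ $\la$. This map is injective because
the $Uf_n(\la)$ span the fibre, and (iii) follows.
\end{proof}

\begin{remark}\label{rmk:periodic}
If the coefficients are asymptotically periodic, the limit is a block Toeplitz
matrix with matrix-valued symbol $t$. Suppose that $\det(t-\la_0)$ is not
identically zero. Then the same proof gives (iii) at $\la_0$, with $m(\la_0)$ half
the number of zeros of this determinant on $\T$. We do not prove a converse in
this generality, since the construction below uses that $t$ is scalar.
\end{remark}

\section{Orthogonal polynomials on a tree}\label{sec:tree}

In this section $t$ is a symbol of degree $k\geq1$.

\subsection{The tree and its Faber polynomials}

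\begin{lemma}\label{lem:tree}
There are a polynomial $h$ of degree $k$ with leading coefficient $t_k$, a compact
set $K\subset\C$, and a conformal map $\psi(z)=z+O(1)$ of $\{|z|>1\}$ onto
$\C\setminus K$, continuous up to $\T$, with $\psi(\T)=K$ and $h\circ\psi=t$.
Moreover, there is a finite set $V\subset K$ with finite preimage such that
\begin{enumerate}[\rm(1)]
\item $K\setminus V$ consists of finitely many open analytic arcs, the edges, and
$h$ maps each edge diffeomorphically onto an interval;
\item each $\ze\in K\setminus V$ has exactly two preimages $z_\pm(\ze)\in\T$. The
map $\psi$ continues conformally across them, and they move in opposite directions
as $\ze$ runs through an edge;
\item for $\la\in\R$ exactly $m(\la)$ zeros of $h-\la$, counted with multiplicity,
lie in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $\T$ at all points where $\theta\mapsto t(e^{\ii\theta})$ takes a critical
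value. This leaves finitely many open arcs on which the derivative does not
vanish. If $t$ increases at a point $\theta$ of such an arc, pair $\theta$ with the
first $\theta'>\theta$ where $t$ takes the same value. The value is regular, so $t$
decreases at $\theta'$, and $\theta'$ depends analytically on $\theta$. This
matches the increasing arcs bijectively with the decreasing arcs, reversing
orientation.

The intervals $(\theta,\theta')$ are components of superlevel sets of $t$, so any
two of them are nested or disjoint. Thus the pairing is non-crossing. Gluing the
boundary of the disc $\{|z|\geq1\}\cup\{\infty\}$ along it gives a topological
sphere $X$, as one sees by zipping two adjacent paired arcs and using induction.
Let $\psi$ be the quotient map, $K=\psi(\T)$, and $V$ the image of the cut points.
The function $t$ descends to a continuous map $h\colon X\to\C\cup\{\infty\}$.

On $X\setminus K$ we use the complex structure given by $z$. At two paired points,
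$t$ maps the outer half-neighbourhoods conformally onto half-discs on opposite
sides of $\R$. So $h$ is a compatible chart at each point of $K\setminus V$. At
$v\in V$, the map $h$ is a finite connected covering of a punctured neighbourhood
of $v$ onto a punctured disc, so a root of $h-h(v)$ is a compatible chart. Now $X$
is a compact Riemann surface of genus zero. We identify it with
$\C\cup\{\infty\}$ in such a way that $\psi(z)=z+O(1)$ at infinity.

The meromorphic function $h$ has a single pole, at infinity, where
$h(\ze)\sim t_k\ze^k$. So it is a polynomial. Statements (1) and (2) hold by
construction. The zeros of $h-\la$ off $K$ correspond to the $k-m(\la)$ zeros of
$t-\la$ outside $\T$, which gives (3).
\end{proof}

Put $\Phi=\psi^{-1}$ on $\C\setminus K$, and let $\omega$ be the image of
$d\theta/2\pi$ under $\psi$. Since $h\circ\psi=t$, the map $\psi$ has a convergent
Puiseux expansion at each point of $\T$. So $\psi'$ belongs to the Hardy space
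$H^1$ of the exterior disc, and Jensen's formula gives
\begin{equation}\label{eq:Jensen}
\int_0^{2\pi}\log|\psi(e^{\ii\theta})-a|\,\frac{d\theta}{2\pi}=
\begin{cases}\log|\Phi(a)|,&a\notin K,\\0,&a\in K.\end{cases}
\end{equation}
The Faber polynomial $F_n$ is the monic polynomial with $F_n-\Phi^n=O(1/\ze)$ at
infinity. From $h\Phi^n=\sum_jt_j\Phi^{n+j}$ we obtain
\begin{equation}\label{eq:Faberrec}
\deg\Bigl(hF_n-\sum_{j=-k}^kt_jF_{n+j}\Bigr)<k,\qquad n\geq k.
\end{equation}

\begin{lemma}\label{lem:Faber}
The $F_n$ are uniformly bounded on $K$, and $F_n-z_+^n-z_-^n\to0$ locally
uniformly on $K\setminus V$.
\end{lemma}

\begin{proof}
We use an integral representation that goes back to Pommerenke \cite{Pom}. Fix
$\ze\notin K$ and put $E_n=F_n-\Phi^n$. By the generating function of the Faber
polynomials,
\[
G(z)=\frac{z\psi'(z)}{\psi(z)-\ze}-\frac{z}{z-\Phi(\ze)}=\sum_{n\geq1}E_n(\ze)z^{-n}.
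\]
The poles at $\Phi(\ze)$ cancel, so $G\in H^1$. Hence
$E_n(\ze)=\frac1\pi\int_0^{2\pi}e^{\ii n\theta}\operatorname{Re}G(e^{\ii\theta})\,d\theta$
for $n\geq1$, and $E_n(\ze)\to0$. Moreover,
\[
\operatorname{Re}G(e^{\ii\theta})\,d\theta
=d\arg(\psi(e^{\ii\theta})-\ze)-d\arg(e^{\ii\theta}-\Phi(\ze)).
\]
The last term has total variation at most $2\pi$. All but finitely many lines
through $\ze$ meet $K\subset\{\operatorname{Im}h=0\}$ in at most $k$ points, and
$\psi$ runs through each edge twice. Integrating the number of intersections over
the direction of the line, we see that the first term has total variation at most
$2k\pi$. So $|E_n|\leq2k+2$ off $K$, and $|F_n|\leq2k+3$ on $K$ by continuity.

In a small neighbourhood $O$ of a point of an edge, let $\Phi_\pm$ be the local
inverses of $\psi$ that extend $z_\pm$. On each half of $O\setminus K$ one of them
equals $\Phi$ and the other has modulus less than $1$. So the analytic functions
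$F_n-\Phi_+^n-\Phi_-^n$ are uniformly bounded on $O$ and tend to zero on
$O\setminus K$. By Vitali's theorem they tend to zero locally uniformly on $O$.
\end{proof}

\subsection{Estimates for the norms}

We call a norm on $\C[\ze]$ \emph{admissible} if
\[
\|q\|^2=\int_K|q|^2\,d\mu+[q]^2 ,
\]
where $\mu$ is a finite measure with $\mu(V)=0$ and $\mu\geq c\,\omega$ for some
$c>0$, and $[\,\cdot\,]$ is a Hilbert seminorm with null space $\Pi\,\C[\ze]$ for a
monic polynomial $\Pi$. Let $Q_n$ be the monic orthogonal polynomials and
$p_n=Q_n/\|Q_n\|$. Define a measure $\hat\mu$ on $\T$ by
$\int f\,d\hat\mu=\int(f(z_+)+f(z_-))\,d\mu$, and write
$d\hat\mu=w\,d\theta/2\pi+d\hat\mu_s$ with $\hat\mu_s$ singular. Then $w\geq c$,
and we put
\[
S=\exp\int_0^{2\pi}\log\bigl(|\Pi\circ\psi|^2\,w\bigr)\frac{d\theta}{2\pi}\in(0,\infty).
\]
The part $\mu_{ac}$ of $\mu$ that is absolutely continuous for arc length
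corresponds to $w\,d\theta/2\pi$. By Lemma \ref{lem:tree}(2), $\arg(z_+/z_-)$ has a
non-vanishing derivative along each edge. So the Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:RL}
\int f\,(z_+/z_-)^n\,d\mu_{ac}\to0,\qquad f\in L^1(\mu_{ac}).
\end{equation}
To $\varphi(z)=\sum_{i=0}^\ell\varphi_iz^{-i}$ with $\varphi_0=1$ we associate the
monic polynomials
\begin{equation}\label{eq:Rn}
R_n=\Pi\sum_{i=0}^\ell\varphi_iF_{n-\deg\Pi-i},\qquad n\geq\ell+\deg\Pi .
\end{equation}
They have degree $n$, and $[R_n]=0$.

\begin{lemma}\label{lem:Szego}
For an admissible norm the following statements hold.
\begin{enumerate}[\rm(1)]
\item $\liminf_{n\to\infty}\|Q_n\|^2\geq S$.
\item For $\delta>0$ there are $\varphi$ and a continuous function $M$ on $K$ such
that, for all large $n$,
\[
\int|R_n|^2d\mu\leq(1+\delta)S,\qquad|R_n|^2\leq M\text{ on }K,\qquad
\int M\,d\mu<2(1+\delta)S.
\]
\end{enumerate}
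\end{lemma}

\begin{proof}
(1) Let $\Pi'$ be the monic factor of $\Pi$ containing the zeros off $K$, and let
$\delta>0$. Since $\C\setminus K$ is connected, Runge's theorem allows us to
approximate $q/\Pi'$ uniformly on $K$ by polynomials. So every class modulo $\Pi'$
contains polynomials that are arbitrarily small on $K$. Apply this to a basis of
the finite-dimensional space $\C[\ze]/(\Pi')$. We obtain a linear map
$q\mapsto q^\sharp$, with values of bounded degree, such that $q^\sharp\equiv q$
modulo $\Pi'$ and $\|q^\sharp\|_{L^2(\mu)}\leq\delta[q]$. For large $n$ we then
have $Q_n-Q_n^\sharp=\Pi'\tilde Q$, with $\tilde Q$ monic of degree
$n'=n-\deg\Pi'$. With $\mu'=|\Pi'|^2\mu_{ac}$ this gives
$\|\tilde Q\|_{L^2(\mu')}\leq(1+\delta)\|Q_n\|$.

Let $D\in H^2$ be the outer function in $|z|>1$ with $|D|^2=|\Pi'\circ\psi|^2w$ on
$\T$ and $D(\infty)>0$. By \eqref{eq:Jensen}, $D(\infty)=\sqrt S$. The mean value
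property gives
\[
\sqrt S=\int_0^{2\pi}\tilde Q(\psi(z))z^{-n'}D(z)\frac{d\theta}{2\pi}
=\int\tilde Q\,\overline{G_n}\,d\mu',\qquad
G_n=\frac{z_+^{n'}}{D(z_+)}+\frac{z_-^{n'}}{D(z_-)} .
\]
In $\int|G_n|^2d\mu'$ the two squares together contribute $1$, and the cross term
tends to zero by \eqref{eq:RL}. So $\sqrt S\leq(1+o(1))(1+\delta)\|Q_n\|$ by the
Cauchy--Schwarz inequality.

(2) By Szeg\H{o}'s theorem \cite[Ch.~2]{Sim}, for any finite measure on $\T$ the
infimum of the integral of $|\varphi|^2$ over all $\varphi$ as above equals the
geometric mean of the absolutely continuous density. So we can choose $\varphi$ with
\[
I=\int|\varphi|^2|\Pi\circ\psi|^2\,d(\hat\mu+\hat\mu_s)<(1+\delta)S .
\]
By Lemma \ref{lem:Faber} the $R_n$ are uniformly bounded on $K$, say $|R_n|\leq C$,
and
\[
R_n-\Pi\cdot\bigl(\varphi(z_+)z_+^{n-\deg\Pi}+\varphi(z_-)z_-^{n-\deg\Pi}\bigr)\to0
\]
locally uniformly on $K\setminus V$. In $\int|R_n|^2d\mu$ the cross term tends to
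zero on $\mu_{ac}$, by \eqref{eq:RL}. On the singular part of $\mu$ it is at most
the sum of the two squares. Dominated convergence gives
$\limsup\int|R_n|^2d\mu\leq I$.

The function $M_0=2|\Pi|^2(|\varphi(z_+)|^2+|\varphi(z_-)|^2)$ is bounded and
continuous on $K\setminus V$, and $\int M_0\,d\mu\leq2I$. Take
$M=\chi\cdot(M_0+\varepsilon)+(1-\chi)C^2$, where $\chi\colon K\to[0,1]$ is
continuous and vanishes near $V$. Since $\mu(V)=0$, we can make $\varepsilon>0$ and
$\int(1-\chi)\,d\mu$ so small that $\int M\,d\mu<2(1+\delta)S$.
\end{proof}

The next lemma passes from the norms to the recurrence coefficients. In it $S$ may
be any positive number.

\begin{lemma}\label{lem:compare}
Consider an admissible norm with $\|hq\|\leq C\|q\|$ for all $q$, and let $R_n$ be
as in \eqref{eq:Rn}. Suppose that $0<\eta<1$, $n_0\geq k+\ell+\deg\Pi$, and
\[
(1-\eta)S\leq\|Q_n\|^2,\qquad\|R_n\|^2\leq(1+\eta)S,\qquad n\geq n_0 .
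\]
Then $|\langle hp_n,p_{n+j}\rangle-t_j|\leq3\bigl(C+\sum_i|t_i|\bigr)\sqrt\eta$ for
$n\geq n_0+k$ and $|j|\leq k$.
\end{lemma}

\begin{proof}
For $n\geq n_0$ orthogonality gives $\|R_n-Q_n\|^2=\|R_n\|^2-\|Q_n\|^2\leq2\eta S$.
Hence $\|R_n/\sqrt S-p_n\|\leq\sqrt{2\eta}+\eta\leq3\sqrt\eta$. By
\eqref{eq:Faberrec}, the polynomial $hR_n-\sum_it_iR_{n+i}$ has degree less than
$k+\deg\Pi\leq n_0$. So for $n\geq n_0+k$ we have
$\langle hR_n,p_{n+j}\rangle=\sum_it_i\langle R_{n+i},p_{n+j}\rangle$. Divide by
$\sqrt S$ and replace each $R_l/\sqrt S$ by $p_l$.
\end{proof}

\subsection{Prescribing the measure class}

\begin{prop}\label{prop:Totik}
Let $\mu_0$ be a finite measure with support $K$ and $\mu_0(V)=0$. Let
$[\,\cdot\,]_0$ be a Hilbert seminorm with null space $\Pi_0\C[\ze]$, $\Pi_0$ monic.
Let $a_1,a_2,\dots$ be finitely or infinitely many distinct points off $K$ with
$\Pi_0(a_i)\neq0$, and with $\dist(a_i,K)\to0$ in the infinite case. Then there are
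a finite measure $\mu$ equivalent to $\mu_0$ and summable numbers $\gamma_i>0$ such
that the orthonormal polynomials for
\begin{equation}\label{eq:norm}
\|q\|^2=\int|q|^2\,d\mu+\sum_i\gamma_i|q(a_i)|^2+[q]_0^2
\end{equation}
satisfy $\langle hp_n,p_{n+j}\rangle\to t_j$ for $|j|\leq k$.
\end{prop}

\begin{proof}
We construct measures $\tau_i\ll\mu_0$ of mass $1/(i(i+1))$ and numbers
$0<\gamma_i\leq2^{-i}$ by induction on $i\geq1$. They define admissible norms
\[
\|q\|_i^2=\int|q|^2d\mu_i+\sum_{l<i}\gamma_l|q(a_l)|^2+[q]_0^2,\qquad
\mu_i=\frac{\omega}{i}+\mu_0+\sum_{l<i}\tau_l,
\]
with polynomial $\Pi_i=\Pi_0\prod_{l<i}(\ze-a_l)$. If the points $a_l$ are
exhausted, we omit the corresponding terms and read $|\Phi(a_l)|$ as $1$. Denote
the monic orthogonal polynomials by $Q^{(i)}_n$ and the numbers
$\langle hp_n,p_{n+j}\rangle$ by $t^{(i)}_j(n)$. The bound $\|hq\|_i\leq C\|q\|_i$
holds with $C$ independent of $i$.

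Suppose that $\|\cdot\|_i$ is given, and let $S$ be its constant. By
\eqref{eq:Jensen}, the constant belonging to the pair $(\mu_i,\Pi_{i+1})$ is
$S'=|\Phi(a_i)|^2S$. Apply Lemma \ref{lem:Szego}(1) to $\|\cdot\|_i$. Apply Lemma
\ref{lem:Szego}(2), which involves only the measure and the polynomial, to
$(\mu_i,\Pi_{i+1})$ with $\delta=1/i$. We obtain $R_n$, $M$ with
$\int M\,d\mu_i<4S'$, and an index $n_i$ such that for $n\geq n_i$
\[
\|Q_n^{(i)}\|_i^2\geq(1-\tfrac1i)S,\qquad\int|R_n|^2d\mu_i\leq(1+\tfrac1i)S',\qquad
|R_n|^2\leq M\text{ on }K.
\]
We take $n_i$ larger than its predecessor and than $k+\ell+\deg\Pi_{i+1}$.

Only now do we choose $\tau_i$ and $\gamma_i$. Since $\mu_0$ has support $K$, the
measure $\omega$ is a weak limit of probability measures that are absolutely
continuous with respect to $\mu_0$. So $\tau_i$ can be taken as close as we like to
$\omega/(i(i+1))$ in the weak topology. Note that
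\[
\mu_{i+1}=\mu_i-\frac{\omega}{i(i+1)}+\tau_i,\qquad
\int M\,\frac{d\omega}{i(i+1)}<\frac{4S'}{i+1},
\]
and that each recurrence coefficient is a continuous function of finitely many
inner products of monomials. So for $\tau_i$ close enough and $\gamma_i$ small enough,
\begin{equation}\label{eq:step}
\int M\,d\tau_i\leq\frac{4S'}{i},\qquad
|t_j^{(i+1)}(n)-t_j^{(i)}(n)|\leq2^{-i}\quad(n<n_i+k,\ |j|\leq k).
\end{equation}
This completes the induction step.

We have $\|q\|_{i+1}^2\geq\frac{i}{i+1}\|q\|_i^2$, the polynomial $Q^{(i)}_n$
minimizes $\|\cdot\|_i$ among monic polynomials of degree $n$, and $R_n$ is
divisible by $\Pi_{i+1}$. So for all $n\geq n_i$
\[
\|Q_n^{(i+1)}\|_{i+1}^2\geq(1-\tfrac2i)S,\qquad
\|R_n\|_{i+1}^2\leq\int|R_n|^2d\mu_i+\int M\,d\tau_i\leq(1+\tfrac5i)|\Phi(a_i)|^2S .
\]
Since $|\Phi(a_i)|\to1$, Lemma \ref{lem:compare} gives numbers $\varepsilon_i\to0$
with
\begin{equation}\label{eq:tail}
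|t_j^{(i+1)}(n)-t_j|\leq\varepsilon_i,\qquad n\geq n_i+k,\ |j|\leq k .
\end{equation}

Put $\mu=\mu_0+\sum_i\tau_i$. This measure is finite and equivalent to $\mu_0$. For
every polynomial $q$ the norms $\|q\|_i$ converge to \eqref{eq:norm}, so
$t^{(i)}_j(n)\to\langle hp_n,p_{n+j}\rangle$ as $i\to\infty$. For
$n_i+k\leq n<n_{i+1}+k$, we combine \eqref{eq:tail} with \eqref{eq:step} at the
steps $i+1,i+2,\dots$ to obtain
$|\langle hp_n,p_{n+j}\rangle-t_j|\leq\varepsilon_i+2^{-i}$.
\end{proof}

\section{Construction of the basis}\label{sec:basis}

We now prove sufficiency in Theorem \ref{thm:main}, so we assume (i)--(iii). If
$k=0$, then $T-t_0$ is compact, and any basis from Theorem \ref{thm:gen} has the
required limits. So let $k\geq1$, and take $h$, $K$, $V$ from Lemma \ref{lem:tree}.

\subsection{Lifting the spectral measure to the tree}\label{ssec:lift}

By (iii) and the compactness of $\sigma(T)$, we have $d\leq k$ a.e.\ outside a
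finite set. Enlarge this set to a finite set $Y\subset\R$ that contains $h(V)$ and
the real critical values of $h$. Split off $d(\la)-k$ dimensions from the eigenspace
of each eigenvalue $\la\in Y$ with $d(\la)>k$. This gives $T=T_1\oplus T_2$ on
$\cH_1\oplus\cF$. Here $T_1$ has multiplicity at most $k$, the space $\cF$ is
finite-dimensional, and $T_2$ has multiplicity at most $N-k$.

For each eigenvalue $\la\in Y$ choose a monic divisor $\Pi_\la$ of $h-\la$ of degree
$\min(d(\la),k)$, and an inner product on $\C[\ze]/(\Pi_\la)$. On this space $h$
acts as the scalar $\la$. By the Chinese remainder theorem, the orthogonal sum of
these spaces is $\C[\ze]/(\Pi_0)$, with $\Pi_0=\prod\Pi_\la$. This defines a seminorm
$[\,\cdot\,]_0$. Multiplication by $h$ on $\C[\ze]/(\Pi_0)$ is unitarily equivalent
to the part of $T_1$ over $Y$.

Let $\Gamma_1,\dots,\Gamma_L$ be the edges of $K$. We need a Borel partition
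$X_1,\dots,X_L$ of $\R$ with $\rho(X_l\cap I)>0$ for every $l$ and every open interval
$I\subset t(\T)$. By (i), each such $I$ has positive measure. So it contains a compact
nowhere dense set of positive measure: take an atom if there is one, and otherwise
delete small neighbourhoods of the rationals from a compact subinterval. Enumerate
the pairs $(l,I)$ where $I$ has rational endpoints. For each pair choose such a set in
a subinterval of $I$ that avoids the finitely many sets chosen before, and put it in
$X_l$. Assign the remaining points to $X_1$.

For real $\la\notin Y$, enumerate the $k$ distinct zeros $\ze_i(\la)$ of $h-\la$ in a
Borel way, by non-decreasing distance to $K$, and such that $\ze_1(\la)\in\Gamma_l$
whenever $\la\in X_l\cap h(\Gamma_l)$. Define $\mu^\ast$ by \eqref{eq:lift}, with the
integral taken over $\R\setminus Y$. Multiplication by $h$ in $L^2(\mu^\ast)$ is
unitarily equivalent to the part of $T_1$ over $\R\setminus Y$. The restriction
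$\mu_0$ of $\mu^\ast$ to $K$ has no mass on $V$. It charges every subarc of every
edge, by the choice of the $X_l$, so its support is $K$.

Let $\varepsilon>0$ and $\la_0\in\R$. By Lemma \ref{lem:tree}(3) and the continuity of
zeros, at least $m(\la_0)$ zeros of $h-\la$ lie within $\varepsilon$ of $K$ when $\la$
is near $\la_0$. By (iii) these include $\ze_1(\la),\dots,\ze_{d(\la)}(\la)$, for
a.e.\ $\la$ in a punctured neighbourhood of $\la_0$. Covering $\sigma(T)$ by finitely
many such neighbourhoods and their centres, we see that the part of $\mu^\ast$ at
distance more than $\varepsilon$ from $K$ is carried by a finite set. So off $K$ the
measure $\mu^\ast$ consists of atoms $a_i$, with $\dist(a_i,K)\to0$ if there are
infinitely many. Also $\Pi_0(a_i)\neq0$, since $h(a_i)\notin Y$.

Apply Proposition \ref{prop:Totik} to these data. The measure
$\tilde\mu=\mu+\sum\gamma_i\delta_{a_i}$ is equivalent to $\mu^\ast$. So we may identify
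\[
\cH_1=L^2(\tilde\mu)\oplus\C[\ze]/(\Pi_0),\qquad T_1=h(Z),
\]
where $Z$ is the bounded operator of multiplication by $\ze$. The polynomials embed
diagonally in $\cH_1$, with norm \eqref{eq:norm}. Their closure is invariant under the
bounded self-adjoint operator $T_1$, hence under its spectral projection for $Y$, so it
contains the second summand. An element of $L^2(\tilde\mu)$ orthogonal to all
polynomials vanishes, by the Vandermonde argument in the proof of Theorem
\ref{thm:gen}. Thus $\{p_n\}$ is an orthonormal basis of $\cH_1$.

Since $T_1$ is self-adjoint and $\deg h=k$, we have $\langle T_1p_n,p_{n+j}\rangle=0$
for $|j|>k$. Hence
\begin{equation}\label{eq:limits}
\langle T_1p_n,p_{n+j}\rangle\to t_j\qquad\text{for all }|j|\leq N .
\end{equation}
If $k=N$, then $\cF=0$ and $\langle Tp_n,p_{n+N}\rangle=t_N\|Q_{n+N}\|/\|Q_n\|>0$. In
this case the proof is complete.

\subsection{The case of a vanishing outer limit}

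Let $\nu=N-k\geq1$ and $r=\dim\cF$. We construct a basis as in (b) with
$\|f_n-\vartheta p_{n-r}\|\to0$ for a constant $\vartheta$ of modulus one. By
\eqref{eq:limits} this proves the theorem.

Let $v_1,\dots,v_r$ be a basis of eigenvectors of $T_2$, with eigenvalues
$x_1\leq\dots\leq x_r$. Write $t_k=|t_k|e^{\ii\alpha}$ and put
$\vartheta=e^{\ii r\alpha/\nu}$. For $i>r$ choose points $b_i$ on the ray through
$-e^{\ii\alpha/\nu}$ such that $|b_i|>\|Z\|$, $\sum|b_i|^{-1}<\infty$, and the numbers
$x_i=h(b_i)$ differ from each other and from $x_1,\dots,x_r$. Since $T_2$ has
multiplicity at most $\nu$, the $x_i$ with $i$ in one residue class modulo $\nu$ are
distinct. Let $\cP_s\subset\cH_1$ be the polynomials of degree less than $s$, and put
\[
\Theta_j=\prod_{i>j}(1-Z/b_i)\quad(j\geq r),\qquad\cL_s=\Theta_r\cP_s,\qquad
v_i=\Theta_r(1-Z/b_i)^{-1}1\quad(i>r).
\]
The $\Theta_j$ are invertible and tend to the identity in norm. Moreover
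$T\cL_s\subset\cL_{s+k}$, and $(T-x_i)v_i\in\cL_k$ for all $i\geq1$.

For numbers $c_i\neq0$ with $\sum|c_i|\|v_i\|<\infty$, to be chosen below, put
$g_a=\sum_{i\equiv a\ (\mathrm{mod}\ \nu)}c_iv_i$ and
\[
(u_0,\dots,u_{N-1})=(\Theta_r1,\Theta_r\ze,\dots,\Theta_r\ze^{k-1},g_1,\dots,g_\nu),
\qquad u_{n+N}=Tu_n .
\]
Let $j(n)$ be the number of vectors of the form $T^lg_a$ among $u_0,\dots,u_{n-1}$,
and put
\[
\cV_n=\spn(u_0,\dots,u_{n-1}),\qquad
\cU_n=\cL_{n-j(n)}+\spn(v_1,\dots,v_{j(n)}).
\]
The space $\cU_n$ has dimension $n$, because a non-zero rational function without poles
on the support of $\tilde\mu$ is non-zero in $L^2(\tilde\mu)$. Partial fractions give
\begin{equation}\label{eq:Un}
\cU_n=\cF\oplus\Theta_{j(n)}\cP_{n-r}\qquad\text{if }j(n)\geq r .
\end{equation}

Suppose for a moment that $c_i$ is replaced by $0$ for all $i>j(n)$. Then $\cV_n=\cU_n$.
Indeed, the vectors among $u_0,\dots,u_{n-1}$ that do not involve a $g_a$ span
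$\cL_{n-j(n)}$. Modulo this space, each of the others has the form
$T^lg_a=\sum c_ix_i^lv_i$, summed over $i\equiv a$ with $i\leq j(n)$. For each $a$ the
number of exponents $l$ equals the number of indices $i$, so Vandermonde's determinant
applies.

The $u_n$ depend continuously on $g_1,\dots,g_\nu$, and only finitely many $n$ share a
value of $j(n)$. So we can choose $c_1,c_2,\dots$ successively, with arbitrary arguments
and sufficiently small moduli, such that for every $n\geq1$ the space $\cV_n$ has
dimension $n$ and the orthogonal projections onto $\cV_n$ and $\cU_n$ differ by at most
$1/n$ in norm. By \eqref{eq:Un}, the projections onto $\cV_n$ and $\cF\oplus\cP_{n-r}$
then differ by $o(1)$. Therefore the Gram--Schmidt process turns $\{u_n\}$ into an
orthonormal basis $\{f_n\}$ of $\cH$, and $|\langle f_n,p_{n-r}\rangle|\to1$. The
relation $Tu_n=u_{n+N}$ and the self-adjointness of $T$ give \eqref{eq:band}, with
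$t_N(n)>0$.

It remains to fix the phases, for large $n$. First let $u_n=T^l\Theta_r\ze^s$, so that
$j(n)=l\nu$. Then $u_n=\Theta_{l\nu}q$, where $q$ has degree $n-r$ and leading
coefficient $t_k^l\prod_{r<i\leq l\nu}(-1/b_i)$. This is a positive multiple of
$\vartheta$. So by \eqref{eq:Un} the normalized projection of $u_n$ onto $\cU_n^\perp$ is
$\vartheta p_{n-r}+o(1)$. If the $c_i$ with $i>j(n)$ are small enough, then $f_n$ is
within $1/n$ of this vector.

Next let $u_n=T^lg_a$, and put $j=l\nu+a=j(n)+1$. With $c_i$ replaced by $0$ for $i>j$,
we have
\[
u_n\equiv\prod_{i<j,\ i\equiv a}(T-x_i)\,g_a\equiv
c_j\prod_{i<j,\ i\equiv a}(x_j-x_i)\,v_j\pmod{\cV_n}.
\]
As $c_j\to0$ with fixed argument, $\cV_n$ tends to $\cU_n$. So $f_n$ tends to
$(c_j/|c_j|)y_n$, where the unit vector $y_n\in\cU_{n+1}\ominus\cU_n$ does not depend on
$c_j$. By \eqref{eq:Un}, $|\langle y_n,p_{n-r}\rangle|\to1$. We choose the argument of
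$c_j$ such that $\langle c_jy_n,\vartheta p_{n-r}\rangle\geq0$. Then we take $|c_j|$, and
after it the later $|c_i|$, so small that $f_n$ is within $1/n$ of $(c_j/|c_j|)y_n$.

Each argument is prescribed at most once. Each modulus is subject to finitely many upper
bounds, which depend only on earlier choices. So all requirements can be met together,
and $\|f_n-\vartheta p_{n-r}\|\to0$. This finishes the proof of Theorem \ref{thm:main}.
\qed

\section{Example: five-term operators}\label{sec:ex}

Take $N=2$ and the notation $a_n$, $b_n$, $c_n$ of \cite{GIK}. Consider the limits
$a_n\to a\geq0$, $b_n\to b\geq0$, $c_n\to0$, where $a$ and $b$ are not both zero. Then
$t(e^{\ii\theta})=a(x^2-2)+bx$ with $x=2\cos\theta$. By Theorem \ref{thm:main}, the
operators with such a realization are exactly the bounded self-adjoint operators of
multiplicity at most $2$ that satisfy the following conditions.
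\begin{enumerate}[(1)]
\item For $b>4a$, the essential spectrum is $[2a-2b,2a+2b]$, and the spectrum is simple
apart from finitely many double eigenvalues.
\item For $b=4a$ the same holds, except that double eigenvalues may accumulate at the left
endpoint. There the symbol has a zero of order four after subtracting its minimum, so
$m=2$ at this single point.
\item For $b<4a$, the essential spectrum is $[-2a-b^2/(4a),2a+2b]$. The multiplicity is
unrestricted on $I=[-2a-b^2/(4a),2a-2b]$. Off $I$ the spectrum is simple, apart from double
eigenvalues that can accumulate only at the endpoints of $I$.
\end{enumerate}

The operator of \cite[\S4]{GIK} has absolutely continuous spectrum $[-1,1]$ of
multiplicity two. So in every $5$-term realization of it with convergent coefficients, the
limit of $a_n$ is positive. The operator of \cite[\S3.2]{GIK} has simple spectrum, and its
essential spectrum is an interval. So it can be realized with any $N$ and with any limiting
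symbol whose range is this interval. In all these realizations the weight has rank one
almost everywhere, even when $A_n$ tends to a positive multiple of the identity.

\end{document}
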